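\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[round]{natbib}

\newcommand\dd{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\vr{\mathbf{r}}
\newcommand\vR{\mathbf{R}}
\newcommand\vk{\mathbf{k}}
\newcommand\uu{\hat{\mathbf{u}}}
\newcommand\un{\hat{\mathbf{n}}}
\newcommand\XL{\mathcal{X}}
\newcommand\W{\mathcal{W}}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator\Im{Im}
\DeclareMathOperator\Re{Re}
\DeclareMathOperator\artanh{artanh}
\DeclareMathOperator\arccot{arccot}

\begin{document}

\title{The phase space Green's function of radiative transfer\\
in three dimensions: exact solution and Lorentz covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
The radiance produced by a collimated pulse, which is the Green's function of
radiative transfer in phase space, is known explicitly in one and two
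dimensions. I~derive it in three dimensions, in the space-time domain. For
isotropic scattering, the second order is elementary and every higher order is
a single integral of elementary functions. These higher orders add up to a
diffusive mode and an exponentially small transient, each a double integral of
elementary functions. The reduction of every order to one integral extends to
all polynomial phase functions. The solution is Lorentz covariant, but I~prove
that the variables of the two-dimensional solution do not suffice to
express~it.
\end{quote}

\section{Introduction}

Light in a turbid medium, neutrons in a moderator and seismic energy in the
crust are all described by a radiance, which depends on the time~$t$, the
position~$\vr$ and the direction of propagation~$\uu$
\citep{chandrasekhar,case}. I~consider an infinite, non-absorbing cloud of
scatterers, in units where the speed~$c$ and the mean free path~$\ell$ are
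equal to~$1$. The response $g$ to a pulse emitted in the direction $\uu_0$
obeys
\begin{equation}
(\partial_t+\uu\cdot\nabla+1)\,g
=\int f(\uu\cdot\uu_1)\,g(t,\vr,\uu_1)\dd\uu_1
+\delta(t)\,\delta(\vr)\,\delta(\uu-\uu_0).
\label{RTE}
\end{equation}
The phase function is isotropic, $f=1/4\pi$, except in
Section~\ref{sec:aniso}.

The energy density has a closed form in one dimension \citep{hemmer} and in two
\citep{stadje,shang,paasschens}. \citet{rossetto2021} pointed out that it does
not satisfy Chapman-Kolmogorov's relation, which requires both $\uu_0$ and
$\uu$ to be kept. He showed that the phase space solutions in one and two
dimensions satisfy this relation and are Lorentz covariant. In two dimensions
\citep{rossetto2017}, multiple scattering contributes
$\e^{-t}/(1-\uu\cdot\uu_0)$ times a function of the two Lorentz invariants
\begin{equation}
\xi^2=t^2-r^2,\qquad
\XL^2=2\,\frac{(t-\vr\cdot\uu)(t-\vr\cdot\uu_0)}{1-\uu\cdot\uu_0}-\xi^2 .
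\label{X}
\end{equation}
He left the three-dimensional problem open, and suggested that its solution
might be expressed with an invariant such as~$\XL$.

In three dimensions, the energy density from an \emph{isotropic} source is
known in neutron transport theory as a single integral
\citep{monin,kholin,ganapol,corngold}; see \citet[Eq.~41]{bennett}, and
\citet{garcia} for a Fourier series. Adding the first and the last flight turns
it into a triple integral for~$g$. \citet{kochetkov} considered a collimated
pulse; I~have not been able to consult his paper and cannot exclude an overlap
with it. For general phase functions, \citet{liemert} expand $g$ in rotated
spherical harmonics, which leads to a matrix problem and a numerical
integration. \citet{allakhverdian} expand it in the number $n$ of collisions.
Their term of order $n\geq2$ is an integral of dimension $3n-5$ once the Dirac
functions are removed. \citet{markel} have also studied the quadratures and the
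singularities of the collision expansion.

In this Letter, I~reduce every order of the collision expansion to at most
\emph{one} integral of elementary functions, and the complete isotropic Green's
function to double integrals. By elementary I~mean built from algebraic
functions, exponentials, logarithms and step functions.
Section~\ref{sec:walk} recalls the underlying random walk, and
Section~\ref{sec:sol} gives the solution. Section~\ref{sec:aniso} extends the
formula for each order to anisotropic scattering. In Section~\ref{sec:lorentz},
I~write the solution for a moving cloud and show that one more invariant is
needed than in two dimensions. The Brownian limit is taken in
Section~\ref{sec:brown}. The longer computations are in the Appendices.

\section{Persistent random walks in three dimensions}
\label{sec:walk}

\subsection{The collision expansion}

Equation~\eqref{RTE} governs the probability density of a photon whose flights
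have independent exponential lengths, and whose direction is drawn anew at each
collision. The pair $(\vr,\uu)$ is a Markov process, so $g$ satisfies
Chapman-Kolmogorov's relation, as it does in lower dimensions
\citep{rossetto2021}. I~write $g=\sum_n g_n$, where $g_n\geq0$ is the
contribution of the paths with $n$ collisions and has mass $\e^{-t}t^n/n!$.
The first two terms are singular:
\begin{equation*}
g_0=\e^{-t}\,\delta(\vr-t\uu_0)\,\delta(\uu-\uu_0),\qquad
g_1=\frac{\e^{-t}}{4\pi}\int_0^t\delta\big(\vr-a\uu-(t-a)\uu_0\big)\dd a .
\end{equation*}
For $n\geq2$, let $b$ and $a$ be the lengths of the first and the last flight.
The intermediate flights last $T=t-a-b$ and add up to $\vR=\vr-a\uu-b\uu_0$.
Therefore
\begin{equation}
g_n=\frac{\e^{-t}}{4\pi}\int_0^\infty\!\!\int_0^\infty K_{n-1}(T,R)\dd a\dd b,
\label{wedge}
\end{equation}
where $K_1=\delta(T-R)/4\pi R^2$ and $K_m$ is the $m$-fold space-time
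convolution of~$K_1$.

The terms with $n\geq2$ give no mass to the set where $\vr$, $\uu$ and $\uu_0$
are coplanar, which carries $g_0$ and $g_1$. I~exclude this set when computing
them, and equalities between densities are meant almost everywhere. Let
$\theta\in(0,\pi)$ be the angle between $\uu$ and $\uu_0$, and set
$C=\cos(\theta/2)$ and $S=\sin(\theta/2)$. I~choose the axes so that
\begin{equation*}
\uu_+\equiv\uu=(C,S,0),\qquad \uu_-\equiv\uu_0=(C,-S,0),\qquad
\vr=(x_1,x_2,x_3),\quad x_3\neq0 .
\end{equation*}

\subsection{Slow spherical waves}

Let $\Theta$ be the unit step, $\Theta_j(y)=y^j\Theta(y)/j!$ and
$\Theta_{-1}=\delta$. For $m\geq2$,
\begin{equation}
K_m(T,R)=\frac1{2\pi^2R}\int_0^1\Im(L^m)\,\Theta_{m-3}(zT-R)\dd z,
\qquad L=\artanh z+\frac{\ii\pi}2 .
\label{Km}
\end{equation}
This is a form of the multiple collision solution of \citet{kholin} and
\citet{ganapol}. Appendix~\ref{app:wave} proves it in the generality needed for
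Section~\ref{sec:aniso}. It expresses $K_m$ as a superposition of spherical
waves of speeds $z<1$.

\section{Solution in three dimensions}
\label{sec:sol}

\subsection{Reduction to the edges}

At fixed $z$, Equation~\eqref{wedge} integrates a spherical wave over a plane
sector, with a delay that is linear in position. Such integrals describe the
diffraction of a plane wave by an aperture. \citet{maggi} and
\citet{rubinowicz} showed that they split into a geometrical wave and a wave
coming from the edges. I~apply their idea to the sector spanned by the first
and last flights.

Along the two edges, parametrized by $a\geq0$, I~define
\begin{gather}
R_\pm=\|\vr-a\uu_\pm\|,\qquad y_\pm=z(t-a)-R_\pm,\qquad
N_\pm=CR_\pm-z(x_1-Ca),\notag\\
h_\pm=\pm Cx_2-Sx_1,\qquad
\omega_\pm=\frac{h_\pm N_\pm+zSx_3^2}
{2SR_\pm\big[N_\pm^2+(z^2-C^2)x_3^2\big]}.
\label{omega}
\end{gather}
The geometrical wave involves
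\begin{equation*}
y_*=zt-\frac{zx_1+|x_3|\sqrt{C^2-z^2}}{C},\qquad
z_*=\frac{C\lambda}{\sqrt{\lambda^2+x_3^2}},\qquad
\lambda=x_1-\frac CS|x_2| .
\end{equation*}
For a function $F$ of one variable and $0<z\leq1$, I~set
\begin{equation}
\W_z[F]=\sum_\pm\int_0^\infty\omega_\pm\,F(y_\pm)\dd a
+\Theta(z_*-z)\,\frac{\pi F(y_*)}{S\sqrt{C^2-z^2}} .
\label{W}
\end{equation}
Appendix~\ref{app:edge} proves the edge identity
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{F'(zT-R)}{R}\dd a\dd b=\W_z[F]
\qquad(z\neq z_*).
\label{edge}
\end{equation}
It holds when $F$ is continuous and piecewise $C^1$, with $F$ and $F'$ decaying
exponentially at $-\infty$.

\subsection{The scattering orders}

Double scattering is computed in Appendix~\ref{app:two}. With
\begin{equation}
\nu=\frac CS\,(Ct-x_1),\qquad
\rho=\sqrt{\XL^2-\nu^2}=\sqrt{x_3^2+(Ct-x_1)^2},
\label{nu}
\end{equation}
and $\arccot$ taking its values in $(0,\pi)$, it is
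\begin{equation}
g_2=\frac{\e^{-t}\,\Theta(t-r)}{16\pi^2S\rho}\,
\arccot\left[\frac1\rho\left(\frac{2St\XL^2}{\xi^2}-\nu\right)\right].
\label{g2}
\end{equation}
All higher orders are given by
\begin{equation}
g_n=\frac{\e^{-t}}{8\pi^3}\int_0^1\Im(L^{n-1})\,\W_z[\Theta_{n-3}]\dd z
\qquad(n\geq3).
\label{gn}
\end{equation}
For $n\geq4$ this follows from \eqref{wedge}, \eqref{Km} and \eqref{edge}. The
integrals can be exchanged because $a+b<t$ and $R\geq|x_3|$ on the support of
the integrand. The case $n=3$, where $F$ is discontinuous, is treated in
Appendix~\ref{app:edge}.

The integrals over $a$ in $\W_z[\Theta_j]$ can be carried out. Let
$\kappa=\sqrt{z^2-C^2}$, which may be imaginary, and take $z\neq C$. In the
variable $v=(1+z)(R_\pm+a-\vr\cdot\uu_\pm)$, which increases with $a$, one has
(Appendix~\ref{app:edge})
\begin{subequations}
\label{euler}
\begin{gather}
y_\pm=z(t-\vr\cdot\uu_\pm)-\frac v2-\frac{(1-z^2)(h_\pm^2+x_3^2)}{2v},\\
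\omega_\pm\dd a=\frac1{4S\kappa}\sum_{\epsilon,\epsilon'=\pm1}
\frac{\epsilon\dd v}{v-v_{\epsilon,\epsilon'}},\qquad
v_{\epsilon,\epsilon'}=\frac{(\epsilon\kappa-zS)(h_\pm+\ii\epsilon'x_3)}{C}.
\end{gather}
\end{subequations}
The range of integration is the interval where $v>(1+z)(r-\vr\cdot\uu_\pm)$ and
$y_\pm>0$, the second condition being quadratic in~$v$. Each pole $v_0$
contributes the primitive
\begin{equation*}
y_\pm(v_0)^j\ln(v-v_0)+\int\frac{y_\pm(v)^j-y_\pm(v_0)^j}{v-v_0}\dd v,
\end{equation*}
whose last integrand is a polynomial in $v$ and $1/v$. Thus $\W_z[\Theta_j]$ is
elementary, and \emph{every $g_n$ with $n\geq3$ is a single integral of an
elementary function over $0<z<1$}.

\subsection{General solution}

The series cannot be summed under the integral sign in \eqref{gn}. This would
produce a factor $\e^{Ly}$ with $y>0$, whose modulus grows as $(1-z)^{-y/2}$ and
is not integrable for $y\geq2$. In Appendix~\ref{app:sum}, I~deform the contour
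so that only negative values of $y$ occur. The result is the three-dimensional
Green's function:
\begin{subequations}
\label{solution}
\begin{align}
g&=g_0+g_1+g_2+g_{\rm d}+g_{\rm t},\\
g_{\rm d}&=\frac1{16\pi^3}\int_0^{\pi/2}\!\dd k\,
\frac{k^4\,\e^{(k\cot k-1)t}}{\sin^2k}
\int_{-1}^1\!\dd\mu\;\e^{\ii kr\mu}\,\mathcal A(k,\mu),
\label{gd}\\
g_{\rm t}&=-\frac{\e^{-t}}{8\pi^3}\,
\Im\int_0^1L^2\;\W_z\big[\Theta(-y)\,\e^{Ly}\big]\dd z .
\label{gt}
\end{align}
\end{subequations}
In \eqref{gt}, $\W_z$ acts on the variable $y$. In \eqref{gd}, with
$c_\pm=\vr\cdot\uu_\pm/r$ and principal square roots,
\begin{gather}
\mathcal A=\frac{\alpha_+/\Delta_++\alpha_-/\Delta_-}
{\alpha_+\alpha_-+\Delta_+\Delta_-+k^2(1-\mu^2)(\uu\cdot\uu_0-c_+c_-)},
\label{A}\\
\alpha_\pm=k\cot k+\ii k\mu c_\pm,\qquad
\Delta_\pm=\sqrt{\alpha_\pm^2+k^2(1-\mu^2)(1-c_\pm^2)} .\notag
\end{gather}
Both double integrals converge absolutely. The term $g_{\rm d}$ comes from the
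classical diffusive mode of one-speed transport, which has the decay rate
$1-k\cot k$ and exists for $k<\pi/2$ \citep{case}. The transient $g_{\rm t}$
completes it into the exact solution. In particular it cancels $g_{\rm d}$
outside the light cone.

\section{Anisotropic scattering}
\label{sec:aniso}

Let now $f$ be any phase function that is a polynomial of degree $J$, such as
Rayleigh's. I~show that each order is still a single integral. For $m=n-1$
intermediate flights, the kernel that replaces $K_m/4\pi$ in \eqref{wedge} has
the Laplace transform $q^{-m}\Phi_m(s/q)$ with respect to
$\e^{-sT+q\un\cdot\vR}$. Here $\un$ is a unit vector, $0<q<s$ and
\begin{equation}
\Phi_m(Z)=\int\frac{f(\uu\cdot\uu_m)f(\uu_m\cdot\uu_{m-1})\cdots
f(\uu_1\cdot\uu_0)}{(Z-\un\cdot\uu_m)\cdots(Z-\un\cdot\uu_1)}
\dd\uu_1\cdots\dd\uu_m .
\label{Phi}
\end{equation}
As is usual \citep{liemert,machida}, I~expand
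$f(\uu\cdot\uu_1)=\sum_{l\leq J}\sum_\sigma f_l\,Y_{l\sigma}(\uu)
Y^*_{l\sigma}(\uu_1)$ in spherical harmonics of axis~$\un$. The azimuthal
integrals conserve $\sigma$, so that
\begin{equation*}
\Phi_m=\sum_{\sigma,l,l'}Y_{l\sigma}(\uu)
\big[\mathsf B(\mathsf M_\sigma\mathsf B)^m\big]_{ll'}Y^*_{l'\sigma}(\uu_0),
\qquad
(\mathsf M_\sigma)_{ll'}=\int
\frac{Y^*_{l\sigma}(\uu_1)Y_{l'\sigma}(\uu_1)}{Z-\un\cdot\uu_1}\dd\uu_1,
\end{equation*}
with $|\sigma|\leq l,l'\leq J$ and $\mathsf B=\mathrm{diag}(f_l)$. These
matrices are finite, and no truncation is involved. By polynomial division,
their entries are real polynomials in $Z$ and
$L(Z)=\frac12\ln\frac{Z+1}{Z-1}$.

Let $\mu_\pm=\un\cdot\uu_\pm$. The terms $\pm\sigma$ combine into polynomials in
$\mu_\pm$ times $\Re\zeta^{|\sigma|}$, where
$\Re\zeta=\uu\cdot\uu_0-\mu_+\mu_-$ and $|\zeta|^2=(1-\mu_+^2)(1-\mu_-^2)$.
Since $\Re\zeta^{|\sigma|}$ is a polynomial in $\Re\zeta$ and $|\zeta|^2$,
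\begin{equation}
\Phi_m=\sum_{j,j'=0}^J\varphi^{(m)}_{jj'}(Z)\,\mu_+^j\,\mu_-^{j'},
\label{phi}
\end{equation}
where the $\varphi^{(m)}_{jj'}$ are real polynomials in $Z$, $L(Z)$ and
$\uu\cdot\uu_0$.

Their behavior at infinity follows from \eqref{Phi}. The coefficient of
$Z^{-m-d}$ in $\Phi_m$ is a homogeneous polynomial of degree $d$ in $\un$, and
it is even in $n_3$ by reflection symmetry. After the substitution
$n_3^2=1-n_1^2-n_2^2$, it contains only monomials $\mu_+^j\mu_-^{j'}$ with
$d-j-j'$ even and non-negative. The pairs $(\mu_+,\mu_-)$ fill an ellipse, so
coefficients can be identified. Hence $\varphi^{(m)}_{jj'}$ is
$O(Z^{-m-j-j'})$ and has the parity of $m+j+j'$.

Appendix~\ref{app:wave} therefore applies to
$q^{-m-j-j'}\varphi^{(m)}_{jj'}(s/q)$, and each remaining factor $q\mu_\pm$ is
the transform of $-\uu_\pm\cdot\nabla$. With the edge identity, this gives for
$n\geq3$
\begin{equation}
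g_n=\frac{\e^{-t}}{2\pi^2}\sum_{j,j'=0}^J\int_0^1
\Im\varphi^{(n-1)}_{jj'}(z)\;I_{jj'}\dd z,\qquad
I_{jj'}=(-\uu\cdot\nabla)^j(-\uu_0\cdot\nabla)^{j'}\,
\W_z[\Theta_{n-3+j+j'}],
\label{aniso}
\end{equation}
where $L$ takes the value given in \eqref{Km}.

The derivatives are taken in the sense of distributions, but $I_{jj'}$ is an
elementary function. For $j+j'\geq1$, set $E=\Theta_{n-4+j+j'}(zT-R)/R$. On
this function, $-\uu\cdot\nabla=\partial_t+\partial_a$ and
$-\uu_0\cdot\nabla=\partial_t+\partial_b$. Expanding the powers gives
$\partial_t^{j+j'}+\partial_a\mathcal P+\partial_b\mathcal Q$, where
$\mathcal P$ and $\mathcal Q$ have constant coefficients and order $j+j'-1$.
Therefore
\begin{equation*}
I_{jj'}=z^{j+j'}\,\W_z[\Theta_{n-3}]
-\int_0^\infty(\mathcal PE)\big|_{a=0}\dd b
-\int_0^\infty(\mathcal QE)\big|_{b=0}\dd a .
\end{equation*}
The last two integrands are sums of terms $\Theta_d(y_\pm)$, $d\geq0$, times
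rational functions of $R_\pm$ and of the edge parameter. They are bounded,
compactly supported and piecewise rational in $v$, so their integrals are
elementary. The term $g_2$ is elementary as well (Appendix~\ref{app:two}).

\section{Lorentz covariance}
\label{sec:lorentz}

\subsection{The moving cloud}

I~return to isotropic scattering. Consider a frame $\mathcal R'$ in which the
cloud has the velocity $\boldsymbol\beta$ and the four-velocity
$V=\gamma(1,\boldsymbol\beta)$. Let $X=(t',\vr')$ and $U=\eta\,(1,\uu')$, where
$\eta=1/[\gamma(1-\boldsymbol\beta\cdot\uu')]$, and define $U_0$ likewise from
$\uu'_0$. Since $V\cdot U=V\cdot U_0=1$, these null vectors are $(1,\uu)$ and
$(1,\uu_0)$ in the rest frame of the cloud. The five scalars
\begin{equation}
t=V\cdot X,\qquad \xi^2=X\cdot X,\qquad 2S^2=U\cdot U_0,\qquad
t-Cx_1-Sx_2=X\cdot U,\qquad t-Cx_1+Sx_2=X\cdot U_0
\label{scalars}
\end{equation}
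determine $t$, $\theta$, $x_1$, $x_2$ and $|x_3|$. They therefore determine
$g_2$, $g_{\rm d}$ and $g_{\rm t}$ in any frame.

The mean time that the photon spends in an element $\dd^4X\dd\uu$ is
$g\dd^4X\dd\uu$. Along a flight $\dd t'=\eta\dd t$, aberration gives
$\dd\uu=\eta^2\dd\uu'$, and $\dd^4X$ is invariant. The Green's function of the
moving cloud is thus
\begin{equation}
g'(t',\vr',\uu'\,|\,\uu'_0)
=\frac{g(t,\vr,\uu\,|\,\uu_0)}{\gamma^3(1-\boldsymbol\beta\cdot\uu')^3}.
\end{equation}
In $\mathcal R'$, collisions occur at the rate $1/\eta$, which depends only on
$\uu'$, and the new direction is independent of the past. The process
$(\vr',\uu')$ is again Markovian, and $g'$ satisfies Chapman-Kolmogorov's
relation.

\subsection{A fifth invariant}

The waves that travel at the speed of light have the structure of the
two-dimensional solution. Indeed, Appendix~\ref{app:two} gives
\begin{equation}
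\W_1[\Theta]=\frac{\ln(1+\xi^2/\XL^2)}{1-\uu\cdot\uu_0}\qquad(t>r).
\label{W1}
\end{equation}
The complete solution does not have this structure, even if an arbitrary
dependence on time and on the scattering angle is allowed: \emph{there is no
function $\Psi$ such that $g-g_0-g_1=\Psi(t,\uu\cdot\uu_0,\xi,\XL)$ almost
everywhere.}

To prove this, note that $\e^tg_n$ is homogeneous of degree $n-3$ in $(t,\vr)$,
by \eqref{wedge}. Hence
\begin{equation*}
\varepsilon\,\e^{\varepsilon t}\sum_{n\geq2}g_n(\varepsilon t,\varepsilon\vr)
=\e^t\sum_{n\geq2}\varepsilon^{n-2}g_n(t,\vr)\longrightarrow\e^tg_2(t,\vr)
\end{equation*}
almost everywhere along a sequence $\varepsilon\to0$. A dilation only rescales
$t$, $\xi$ and $\XL$, so if $\Psi$ existed, $g_2$ would depend only on the same
four variables. Now take a point inside the light cone with $x_1=Ct$ and
$x_2x_3\neq0$. Near it, $(t,\theta,\xi,\XL,\nu)$ are smooth coordinates,
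because
\begin{equation*}
x_1=Ct-S\nu/C,\qquad x_3^2=\XL^2-\nu^2/C^2,\qquad
x_2^2=t^2-\xi^2-x_1^2-x_3^2 .
\end{equation*}
At this point $\nu=0$, so $\partial_\nu\rho=0$ and \eqref{g2} gives
$\partial_\nu g_2>0$. This is a contradiction.

The difference between the two dimensions is already present in one flight. In
two dimensions its kernel is $\delta(X\cdot X)/\pi$ on the future cone, which
does not involve the cloud. In three dimensions it is
$\delta(X\cdot X)/(2\pi V\cdot X)$.

\section{The Brownian limit}
\label{sec:brown}

Let $\|\W_z\|$ be the value of \eqref{W} for $F=1$, with $\omega_\pm$ replaced
by $|\omega_\pm|$. Appendix~\ref{app:edge} shows that
$M=(8\pi^3)^{-1}\int_0^1|L|^2\,\|\W_z\|\dd z$ is finite. Both
$\omega_\pm\dd a$ and $z_*$ are independent of $t$, and unchanged when $\vr$
and $a$ are dilated together. So $M$ depends only on the directions $\vr/r$,
$\uu$ and $\uu_0$. Since $|\e^{Ly}|\leq1$ for $y<0$, and $\rho\geq|x_3|$, the
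solution~\eqref{solution} yields
\begin{equation}
|g-g_{\rm d}|\leq\e^{-t}\left(M+\frac1{16\pi S|x_3|}\right)\qquad(x_3\neq0)
\label{bound}
\end{equation}
at all times and distances.

In physical units the density is $\ell^{-3}g(ct/\ell,\vr/\ell,\uu)$. Let
$\ell\to0$ with $c\ell=3D$ fixed. By \eqref{bound}, only $g_{\rm d}$ survives.
I~use its Fourier form~\eqref{gdF} and the inequality $k\cot k-1\leq-k^2/3$.
The region $k>1$ contributes $O(\ell^{-3}\e^{-Dt/\ell^2})$. For $k<1$, the
factor multiplying the exponential is bounded by $1/\cos^2k$ and tends to $1$
as $k\to0$. After the change of variable $\vk=\ell\mathbf q$, dominated
convergence gives the pointwise limit
\begin{equation*}
\ell^{-3}g(ct/\ell,\vr/\ell,\uu)\longrightarrow
\frac1{4\pi}\,\frac{\e^{-r^2/4Dt}}{(4\pi Dt)^{3/2}},
\end{equation*}
in which both directions have disappeared.

\section{Closing remarks}

Equation~\eqref{solution} is the three-dimensional phase space Green's function
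that \citet{rossetto2021} asked for. His variable $\XL$ enters it explicitly
through \eqref{g2}, but it has to be supplemented by an invariant that depends
on the velocity of the cloud. For any polynomial phase function,
Equation~\eqref{aniso} replaces the $(3n-5)$-dimensional integral of order $n$
by a one-dimensional one. The mass omitted by truncating the series is exactly
a Poisson tail.

Two questions remain. I~have summed the series only for isotropic scattering.
Moreover, the sum is not reduced to tabulated functions as it is in two
dimensions, and I~have not proved that its two integrations are both necessary.

\section*{Appendices}
\setcounter{subsection}{0}
\renewcommand\thesubsection{\Alph{subsection}}

\subsection{Decomposition into spherical waves}
\label{app:wave}

The function $L(Z)=\frac12\ln\frac{Z+1}{Z-1}$ is holomorphic outside $[-1,1]$.
On this cut I~take all values at $Z=z-\ii0$, which agrees with \eqref{Km}. Let
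$m\geq2$, and let $\varphi$ be a real polynomial in $Z$ and $L(Z)$ such that
$\varphi=O(Z^{-m})$ at infinity and $\varphi(-Z)=(-1)^m\varphi(Z)$. I~claim
that, for $0<q<s$,
\begin{equation}
K=\frac1{2\pi^2R}\int_0^1\Im\varphi(z)\,\Theta_{m-3}(zT-R)\dd z
\quad\text{satisfies}\quad
\int\e^{-sT+q\un\cdot\vR}K\dd T\dd^3\vR=\frac{\varphi(s/q)}{q^m}.
\label{lemma}
\end{equation}
The integral of $\e^{-sT}\Theta_{m-3}(zT-R)$ over $T$ is
$z^{m-3}s^{2-m}\e^{-sR/z}$. The integral of $\e^{q\un\cdot\vR-sR/z}/R$ over
$\vR$ is $4\pi z^2/(s^2-q^2z^2)$. With $Z=s/q$, the transform is thus the
absolutely convergent integral
\begin{equation*}
q^{-m}Z^{2-m}\,\frac2\pi\int_0^1\frac{z^{m-1}\Im\varphi(z)}{Z^2-z^2}\dd z .
\end{equation*}
The function $Z^{m-2}\varphi(Z)$ is even, vanishes at infinity and has only
logarithmic singularities at $\pm1$. Its imaginary part on the cut is odd, so
Cauchy's formula gives
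\begin{equation*}
Z^{m-2}\varphi(Z)=\frac1\pi\int_{-1}^1\frac{z^{m-2}\Im\varphi(z)}{Z-z}\dd z
=\frac2\pi\int_0^1\frac{z^{m-1}\Im\varphi(z)}{Z^2-z^2}\dd z .
\end{equation*}
This proves \eqref{lemma}. The transform of $K_1$ is
$\frac12\int_{-1}^1\dd\mu/(s-q\mu)=L(s/q)/q$. Equation~\eqref{Km} follows from
the case $\varphi=L^m$ and the uniqueness of Laplace transforms.

\subsection{The edge identity}
\label{app:edge}

\paragraph{A primitive.}
One has $\vR=(R_1,R_2,x_3)$ with $R_1=x_1-C(a+b)$ and $R_2=x_2-S(a-b)$. Set
$y=zT-R$, $P=zR-CR_1$ and $\kappa^2=z^2-C^2$, and define
\begin{equation*}
\Omega=\frac{R_2\dd P-P\dd R_2}{2S\,\Gamma},\qquad
\Gamma=P^2-\kappa^2R_2^2=(CR-zR_1)^2+\kappa^2x_3^2 .
\end{equation*}
Where $\Gamma\neq0$, the form $\Omega$ is locally the differential of a
function of the ratio of $P$ and $R_2$, so it is closed. Moreover
\begin{equation*}
\dd y=\frac{P\dd R_1-CR_2\dd R_2}{CR},\qquad
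R_2\dd P-P\dd R_2=R_2\Big(\frac{zR_1}R-C\Big)\dd R_1
+\Big(\frac{zR_2^2}R-P\Big)\dd R_2 .
\end{equation*}
The exterior product of these two forms is
$-\Gamma\dd R_1\wedge\dd R_2/(CR)$, and
$\dd R_1\wedge\dd R_2=-2CS\dd a\wedge\dd b$. Therefore
\begin{equation}
\dd\big(F(y)\,\Omega\big)=\frac{F'(y)}R\dd a\wedge\dd b .
\label{stokes}
\end{equation}
I~apply Stokes' theorem on the square $[0,\Lambda]^2$, after removing a small
disk around any zero of~$\Gamma$.

\paragraph{The edges.}
On $b=0$, one has $\dd R_1=-C\dd a$, $\dd R_2=-S\dd a$ and $CR_2-SR_1=h_+$.
The numerator of $\Omega$ becomes $(h_+N_++zSx_3^2)\dd a/R$, so that
$\Omega=\omega_+\dd a$. Exchanging $a$ with $b$ and $x_2$ with $-x_2$ changes
the sign of $\Omega$. The edge $a=0$ is run through backwards, so it
contributes the term with $\omega_-$ in \eqref{W}.

For large $a+b$, one has $R_1<0$ and thus $\Gamma\geq C^2(R^2-x_3^2)$, while
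$R$ is of order $a+b$. Hence $\Omega=O(1/\Lambda)$ on the two far sides,
uniformly in $z$. They contribute at most a constant times the supremum of
$|F(y)|$ on them, which tends to zero.

\paragraph{The geometrical term.}
If $z\geq C$, the second expression of $\Gamma$ is positive, since $x_3\neq0$.
If $z<C$, the first one vanishes only when $P=R_2=0$. This is the single point
where $R_1=z|x_3|/|\kappa|$ and $R=C|x_3|/|\kappa|$, and there $y=y_*$. It lies
in the open quadrant when $a+b>|a-b|$, that is when $R_1<\lambda$, or $z<z_*$.

Near this point, $\Omega=-\dd\arg(P+\ii|\kappa|R_2)/(2S|\kappa|)$. The map
$(a,b)\mapsto(P,R_2)$ preserves orientation, because its Jacobian at the point
is $2S|\kappa|^2$. The small circle is run through clockwise, so it contributes
$\pi F(y_*)/(S|\kappa|)$ in the limit. This proves \eqref{edge}.

\paragraph{Integrability.}
The lower bound on $\Gamma$ gives $\omega_\pm=O(a^{-2})$ uniformly in $z$. On
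$0\leq z\leq1$, $a\geq0$, each $\omega_\pm$ is continuous except at one point
at most, where $z<C$ and $P=R_2=0$. There $(P,R_2)$ are local coordinates for
$(z,a)$, since $\partial_zP=R$, $\partial_zR_2=0$ and $|\partial_aR_2|=S$. The
singularity is $O\big((P^2+R_2^2)^{-1/2}\big)$, which is integrable. The
geometrical term is bounded because $z_*<C$. Hence
$\int_0^1|L|^j\|\W_z\|\dd z<\infty$ for every $j\geq0$.

\paragraph{The step function.}
Let $\psi$ be a test function of time and $F_z(y)=\int_{-\infty}^{y/z}\psi$.
Convolution in time with $\psi$ turns $\delta(y)$ into $F_z'(y)$. It also turns
$\W_z[\Theta]$ into $\W_z[F_z]$, since $\omega_\pm$ and $z_*$ do not depend
on~$t$. Equation~\eqref{edge} applies to $F_z$, and the last estimate allows
the integration over $z$. The two sides of \eqref{gn} for $n=3$ thus agree after
convolution with any $\psi$, and hence almost everywhere. The same argument
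covers the term $\W_z[\Theta]$ in \eqref{aniso} and in \eqref{W1}.

\paragraph{Partial fractions.}
On either edge, drop the index $\pm$ and let $e=a-\vr\cdot\uu_\pm$. Then
$R^2=e^2+h^2+x_3^2$ and $x_1-Ca=-Ce-Sh$. With $v=(1+z)(R+e)$, it follows that
\begin{equation*}
\frac{\dd a}R=\frac{\dd v}v,\qquad
R+ze=\frac v2+\frac{(1-z^2)(h^2+x_3^2)}{2v},\qquad N=C(R+ze)+zSh .
\end{equation*}
This gives the expression of $y_\pm$ in \eqref{euler}. Furthermore,
\begin{equation*}
\frac{hN+zSx_3^2}{N^2+\kappa^2x_3^2}=\sum_{\epsilon'=\pm1}
\frac{\kappa h-\ii\epsilon'zSx_3}{2\kappa\,(N-\ii\epsilon'\kappa x_3)},\qquad
v\,(N-\ii\epsilon'\kappa x_3)=\frac C2(v-v_{1,\epsilon'})(v-v_{-1,-\epsilon'}).
\end{equation*}
The two roots differ by $2(\kappa h-\ii\epsilon'zSx_3)/C$, which yields the
expression of $\omega_\pm\dd a$.

\subsection{Double scattering}
\label{app:two}

The term $g_2$ vanishes for $t<r$, so let $t>r$. In the chosen axes,
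Equation~\eqref{X} reads $\XL^2=x_3^2+(Ct-x_1)^2/S^2$, which gives the second
form of $\rho$ in \eqref{nu}. Define
\begin{equation*}
a_0=\frac{t-\vr\cdot\uu_0}{2S^2},\qquad b_0=\frac{t-\vr\cdot\uu}{2S^2},\qquad
Q=\frac{\XL^2}{4S^2},\qquad \tau=t-a_0-b_0=-\frac\nu S,
\end{equation*}
so that $a_0b_0-Q=\xi^2/4S^2$ and $4Q-\tau^2=\rho^2/S^2$. In the variables
$\bar a=a_0-a$ and $\bar b=b_0-b$,
\begin{equation*}
T^2-R^2=4S^2(\bar a\bar b-Q),\qquad T=\bar a+\bar b+\tau .
\end{equation*}
On the hyperbola $\bar a\bar b=Q$, the time $T$ has the sign of $\bar a$,
because $4Q>\tau^2$. The conditions $a,b>0$ become $Q/b_0<\bar a<a_0$. Writing
$K_1=\Theta(T)\,\delta(T^2-R^2)/2\pi T$ and integrating over $\bar b$, I~find
\begin{equation}
g_2=\frac{\e^{-t}}{32\pi^2S^2}\int_{Q/b_0}^{a_0}
\frac{\dd\bar a}{\bar a^2+\tau\bar a+Q}
=\frac{\e^{-t}}{16\pi^2S\rho}
\left[\arctan\frac{S(2\bar a+\tau)}\rho\right]_{Q/b_0}^{a_0}.
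\label{g2int}
\end{equation}
The bracket lies in $(0,\pi)$. By the subtraction formula its cotangent is
$(S/\rho)\,[\,2Qt/(a_0b_0-Q)+\tau\,]$, which gives \eqref{g2}.

The same computation for $\delta(T-R)/R$ gives $\ln(a_0b_0/Q)/2S^2$, which is
\eqref{W1}. For a general phase function, the integrand in \eqref{g2int} is
multiplied by $16\pi^2f(1-2S^2\bar a/T)\,f(1-2S^2\bar b/T)$. It remains
rational in $\bar a$ when $f$ is a polynomial.

\subsection{The sum of all orders}
\label{app:sum}

\paragraph{Deformation of the contour.}
For real $T$ and $R>0$, consider
\begin{equation*}
H_m(w)=\frac{w^m(T\coth w-R)^{m-3}}{(m-3)!\,\sinh^2w},\qquad
H(w)=\sum_{m\geq3}H_m(w)=\frac{w^3\,\e^{w(T\coth w-R)}}{\sinh^2w}.
\end{equation*}
These functions are holomorphic for $|\Im w|<\pi$ and real on the real axis. On
the line $\Im w=\pi/2$, the variable $z=\coth w$ is real, with $w=L$ and
$\dd z=-\dd w/\sinh^2w$.

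Suppose first that $R<T$, and let $\chi=\artanh(R/T)$. Each $H_m$ decays
exponentially as $\Re w\to+\infty$, so its integral from $0$ to
$\infty+\ii\pi/2$ is real. Equation~\eqref{Km} becomes
\begin{equation*}
2\pi^2R\,K_m=-\Im\int_{\chi+\ii\pi/2}^{\infty+\ii\pi/2}H_m\dd w
=\Im\int_0^{\chi+\ii\pi/2}H_m\dd w .
\end{equation*}
The last path is compact, so the sum over $m\geq3$ replaces $H_m$ by $H$. If
$R\geq T$, all the $K_m$ vanish and $H$ itself decays exponentially. The summed
formula then holds with $\chi=\infty$. Taking the path through $\ii\pi/2$,
I~obtain for all real $T$ and all $R>0$
\begin{equation}
\sum_{m\geq3}K_m=\frac1{2\pi^2R}\left[
\int_0^{\pi/2}\frac{k^3\sin kR}{\sin^2k}\,\e^{pT}\dd k
-\Im\int_0^1L^3\,\Theta(-y)\,\e^{Ly}\dd z\right],
\label{split}
\end{equation}
where $p=k\cot k$ and $y=zT-R$. As the $K_m$ are non-negative, the sum commutes
with the integrals in \eqref{wedge}. I~integrate \eqref{split} over
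$[0,\Lambda]^2$. The left-hand side does not depend on $\Lambda$ once
$\Lambda>t$, and I~let $\Lambda\to\infty$ in each term on the right.

\paragraph{The transient.}
Apply \eqref{stokes} with $F(y)=L^2\e^{L\min(y,0)}$, which is bounded by
$|L|^2$. The far sides of the square contribute $O(|L|^2)$, and tend to zero
for each $z>0$. The other terms are bounded by $|L|^2\|\W_z\|$. By dominated
convergence, the second term of \eqref{split} contributes to $g$ the amount
\begin{equation*}
-\frac{\e^{-t}}{8\pi^3}\Im\int_0^1L^2\,
\W_z\big[\Theta(y)+\Theta(-y)\e^{Ly}\big]\dd z=g_{\rm t}-g_3 .
\end{equation*}

\paragraph{The diffusive mode.}
The first term of \eqref{split} is the integral of
$(2\pi)^{-3}(k/\sin k)^2\,\e^{pT+\ii\vk\cdot\vR}$ over the ball $k<\pi/2$.
Integrating over the square produces the factors
$(1-\e^{-(p+\ii\vk\cdot\uu_\pm)\Lambda})/(p+\ii\vk\cdot\uu_\pm)$. Their product
is bounded by $4p^{-1/2}|\vk\cdot\uu|^{-3/4}|\vk\cdot\uu_0|^{-3/4}$. This bound
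is integrable, because $p$ has a simple zero at $k=\pi/2$ and
$\uu\neq\pm\uu_0$. The contribution to $g$ is therefore
\begin{equation}
g_{\rm d}=\frac1{4\pi}\int_{k<\pi/2}\frac{\dd^3\vk}{(2\pi)^3}\,
\frac{k^2}{\sin^2k}\,
\frac{\e^{(p-1)t+\ii\vk\cdot\vr}}{(p+\ii\vk\cdot\uu)(p+\ii\vk\cdot\uu_0)} ,
\label{gdF}
\end{equation}
and $\sum_{n\geq4}g_n=g_{\rm d}+g_{\rm t}-g_3$.

It remains to average over the azimuth $\phi$ of $\vk$ around $\vr$. Let $\mu$
be the cosine of the angle between $\vk$ and $\vr$, let $\phi_\pm$ be the
azimuths of $\uu_\pm$, and set $B_\pm=k\sqrt{(1-\mu^2)(1-c_\pm^2)}$. Since
$\Re\alpha_\pm>0$,
\begin{equation*}
\frac1{p+\ii\vk\cdot\uu_\pm}=\frac1{\alpha_\pm+\ii B_\pm\cos(\phi-\phi_\pm)}
=\frac1{\Delta_\pm}\sum_{j\in\mathbb Z}
\left(\frac{-\ii B_\pm}{\alpha_\pm+\Delta_\pm}\right)^{|j|}
\e^{\ii j(\phi-\phi_\pm)} .
\end{equation*}
The average of the product of the two series is
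\begin{equation*}
\frac1{\Delta_+\Delta_-}\,\frac{G^{-1}-G}{G^{-1}+G-2\cos(\phi_+-\phi_-)},
\qquad G=-\frac{B_+B_-}{(\alpha_++\Delta_+)(\alpha_-+\Delta_-)} .
\end{equation*}
From $\Delta_\pm^2-\alpha_\pm^2=B_\pm^2$, one gets
\begin{equation*}
B_+B_-(G^{-1}-G)=-2(\alpha_+\Delta_-+\alpha_-\Delta_+),\qquad
B_+B_-(G^{-1}+G)=-2(\alpha_+\alpha_-+\Delta_+\Delta_-).
\end{equation*}
Finally, $B_+B_-\cos(\phi_+-\phi_-)=k^2(1-\mu^2)(\uu\cdot\uu_0-c_+c_-)$. The
average is thus the function $\mathcal A$ of \eqref{A}, and \eqref{gdF} becomes
\eqref{gd}. This completes the proof of \eqref{solution}.

\end{document}
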